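# Exact Doppler measurement of the winding number in an irregular, strongly excited ring condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sound in a ring-shaped superfluid is carried along by a persistent current, so the precession of a standing wave reveals the winding number. Existing conversions from precession to winding number assume a uniform ring, or a weak excitation and a model of the ring. Here, we derive a Doppler law that needs none of these assumptions. Within vortex-free mean-field dynamics, the winding number is exactly the ratio of two integrals of the *in-situ* density, for any ring shape, trap, interaction energy and excitation amplitude. If the energy functional is unknown, the images place no other constraint on the winding number. For weak drives, a companion formula needs five images and remains exact under arbitrary reciprocal damping.

## 1. Introduction

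The state of a ring-shaped Bose-Einstein condensate in an atomtronic circuit is labelled by the integer winding number $\ell$ of its phase. Kumar *et al.* [1] showed that $\ell$ can be read without releasing the atoms. They excited a standing sound wave and followed the angle $\phi_m$ of an antinode, which obeys

$$\frac{d\phi_m}{dt}=\ell\,\Omega_0,\qquad \Omega_0=\frac{\hbar}{mR^2},\tag{1}$$

where $m$ is the atomic mass and $R$ is the radius. Equation (1) was derived for a weak wave in a narrow, uniform ring. The experiment identified $\ell=\pm1$ with 90–95% confidence, and its authors pointed to nonuniformity and damping as limitations.

Related work has made these limitations more precise. Marti *et al.* [2] separated rotation from a weak trap distortion by fitting a few-mode model. Woffinden *et al.* [3] found that strong excitations decay into higher harmonics, while weak ones are lost in the noise. Zawiślak *et al.* [4] showed with linear hydrodynamics that the Doppler shift in a lattice or supersolid depends on the equation of state. Nesti and Pezzè [5] calculated the mode splitting in a ring of equally spaced junctions. Frómeta Fernández *et al.* [6] applied the method to a nearly uniform Fermi superfluid in linear response. Each of these analyses converts the signal into a flow through a model of the medium. Methods that avoid sound need other resources, such as an optical cavity [7] or an interferometer that splits the cloud between internal states [8].

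Here, we remove the need for such a model. Our main result, Eq. (8), gives $\ell$ from the densities observed after a phase imprint whose orientation is stepped through a full turn. Neither the trap, the interactions nor the imprint has to be known, and the motion may be strongly nonlinear. A second result, Eq. (13), treats weak drives with unknown damping. We also construct a probe that gives a signal in every smoothly confined ring, and we bound the errors from finite sampling and resolution. The work is entirely analytical.

Several ingredients are known. On a ring, the continuity equation fixes the phase from the density up to the integer $\ell$ [9]. Condensate dynamics is Hamiltonian on the space of densities, with the kinetic metric of optimal transport [10], and Hamiltonian flows conserve Poincaré's loop integral [11]. Flow is also known to break acoustic reciprocity [12]. Our contribution is to combine these facts into exact formulas for the integer that the continuity equation leaves open. To our knowledge, these formulas are new.

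## 2. Theory

Consider $N$ atoms in a region that encircles, and excludes, the axis of cylindrical coordinates $(r,\theta,z)$. The region may be a one-dimensional circle, a deformed annulus or a deformed solid torus. Let $n_0$ be the density before the probe, and set $\kappa=\hbar/m$. Let $\mathbf h=\nabla(\theta+w)$, with $w$ single valued, be the flow pattern of unit winding that satisfies $\nabla\cdot(n_0\mathbf h)=0$ and carries no flux through the walls. Any velocity field with winding number $\ell$ can be written $\mathbf v=\ell\kappa\mathbf h+\nabla\Phi$, with $\Phi$ single valued. The equations of motion are

$$\partial_t n+\nabla\cdot(n\mathbf v)=0,\tag{2}$$

$$\partial_t\Phi+\frac{v^2}{2}+\frac1m\left(\frac{\delta E}{\delta n}+U\right)=0,\tag{3}$$

where $U$ is a probe potential. Spatial constants in $\Phi$ and $U$ play no role.

The choice $E=\int[\hbar^2|\nabla\sqrt n|^2/2m+Vn+gn^2/2]$ gives the Gross-Pitaevskii equation. We allow $E$ to be *any* smooth functional of the density, possibly time dependent. This includes disorder, lattices, weak links, dipolar interactions and the Lee-Huang-Yang energy.

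We assume that the fields are smooth and that $n>0$ inside the region, so no vortex enters and no phase slip occurs. On a circle, or in a bounded region with reflecting (Neumann) walls, surface terms vanish and the elliptic problems used here have unique solutions. For soft walls, we assume that the density tails allow the same.

For any $\sigma$ with $\int\sigma=0$, let $T_n\sigma=\nabla p$ be the potential flow that changes the density at the rate $\sigma$. Thus $-\nabla\cdot(n\nabla p)=\sigma$, or equivalently

$$\int n\,(T_n\sigma)\cdot\nabla u=\int\sigma u\quad\text{for all single-valued }u.\tag{4}$$

On a circle with arc length $x$, this is $T_n\sigma=(c-\int_0^x\sigma)/n$, where $c$ is fixed by $\oint T_n\sigma\,dx=0$.

Now consider a smooth, closed family of runs, labelled by an angle $\alpha$, that share $N$, $\ell$ and $E$. For example, $\alpha$ may be the orientation of a probe $\cos(\theta-\alpha)$. Writing $\langle\cdots\rangle$ for the average over $\alpha$, we define

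$$\mathbf a=T_n\partial_\alpha n,\quad \mathbf b=T_n\partial_t n,\qquad A=\Big\langle\int n\,\mathbf a\cdot\mathbf b\Big\rangle,\quad B=\Big\langle\int n\,\mathbf a\cdot\mathbf h\Big\rangle.\tag{5}$$

Both $A(t)$ and $B(t)$ are determined by the densities alone. One may replace $\mathbf h$ by $\nabla\theta$ in $B$, since the difference is $\langle\int w\,\partial_\alpha n\rangle=0$.

To relate them, take any $\sigma$ with $T_n\sigma=\nabla p$. Equation (4) gives $\int\Phi\sigma=\int n\nabla p\cdot(\mathbf v-\ell\kappa\mathbf h)$. Equations (2) and (4) give $\int n\nabla p\cdot\mathbf v=\int p\,\partial_tn=\int n\nabla p\cdot\mathbf b$. Therefore, in each run,

$$\int\Phi\,\sigma=\int n\,(T_n\sigma)\cdot(\mathbf b-\ell\kappa\mathbf h).\tag{6}$$

With $\sigma=\partial_\alpha n$, this shows that $A-\ell\kappa B$ equals the Poincaré integral $P=\langle\int\Phi\,\partial_\alpha n\rangle$.

Differentiating $P$ and integrating by parts in $\alpha$, we find

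$$\frac{dP}{dt}=\Big\langle\int(\partial_t\Phi\,\partial_\alpha n-\partial_\alpha\Phi\,\partial_t n)\Big\rangle .$$

By Eq. (2), $\int\partial_\alpha\Phi\,\partial_tn=\int n\mathbf v\cdot\partial_\alpha\mathbf v$. Inserting Eq. (3) in the other term gives

$$\frac{dP}{dt}=-\Big\langle\partial_\alpha\Big(\int\frac{nv^2}{2}+\frac Em\Big)\Big\rangle-\frac1m\Big\langle\int U\partial_\alpha n\Big\rangle=-\frac1m\Big\langle\int U\partial_\alpha n\Big\rangle.\tag{7}$$

The unknown energy drops out because the family is closed.

Suppose that all runs start from the same state and receive a phase imprint $\Phi\to\Phi+f_\alpha$ at $t=0$, with $U=0$ afterwards. An imprint leaves the density unchanged, so $\partial_\alpha n=0$ and $P=0$ initially. Equation (7) keeps $P$ at zero, and hence

$$\boxed{A(t)=\ell\,\frac{\hbar}{m}\,B(t).}\tag{8}$$

This is the general Doppler law. It holds at every time and amplitude for which the flow remains smooth and vortex free. Backscattering and harmonic generation change $A$ and $B$, but not their ratio.

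For any other preparation, such as a pulse of finite length, $P$ is constant once the probe is off. Any two later times with different $B$ then give

$$\ell=\frac m\hbar\,\frac{A(t_2)-A(t_1)}{B(t_2)-B(t_1)}.\tag{9}$$

Equation (8) also survives two simple losses. A uniform drag on the sound corresponds to $U=m\gamma\Phi$, so that $dP/dt=-\gamma P$. Suddenly removing the same fraction of atoms everywhere and in every run, as in ideal partial-transfer imaging, multiplies $P$ by a constant. In both cases $P$ remains zero.

The law extends to rotation sensing. If the apparatus rotates at a rate $\Omega_{\rm f}$, Eqs. (2) and (3) hold in its frame with $-\Omega_{\rm f}\hat{\mathbf z}\times\mathbf r$ added to $\mathbf v$ and the centrifugal energy added to $E$. The same proof gives $A=\ell\kappa B-\Omega_{\rm f}\langle\int n\,\mathbf a\cdot(\hat{\mathbf z}\times\mathbf r)\rangle$.

For weak probes, much more general damping can be included. Take a stationary state with density $n_0$ and velocity $\mathbf v_0=\ell\kappa\mathbf h$. Apply in turn two drives ${\rm Re}(U_je^{-i\omega t})$, $j=1,2$, at a frequency $\omega\neq0$ where the steady response is unique. The complex amplitudes $\rho_j$ and $\varphi_j$ of the density and velocity potential obey

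$$-i\omega\int u\rho_j=\int(\rho_j\mathbf v_0+n_0\nabla\varphi_j)\cdot\nabla u\quad\text{for all }u,\tag{10}$$

$$-i\omega\varphi_j+\mathbf v_0\cdot\nabla\varphi_j+K\rho_j+U_j/m=0.\tag{11}$$

Without damping, $mK$ is the second variation of $E$. We allow $K$ to be any complex, nonlocal, frequency-dependent kernel that is *reciprocal*, meaning $K(\mathbf r,\mathbf r')=K(\mathbf r',\mathbf r)$. An example is the energy-damping potential $\hbar\int\varepsilon(\mathbf r-\mathbf r')\,\partial_tn(\mathbf r')\,d\mathbf r'$, with $\varepsilon$ even, which describes scattering from a thermal reservoir [13].

Define, with no complex conjugation,

$$\Lambda=\int(\rho_1\varphi_2-\rho_2\varphi_1),\qquad C=\int\mathbf v_0\cdot(\rho_1\nabla\varphi_2-\rho_2\nabla\varphi_1).$$

Taking $(j,u)=(1,\varphi_2)$ and $(2,\varphi_1)$ in Eq. (10) and subtracting gives $C=-i\omega\Lambda$. Next, multiply Eq. (11) for each drive by the density response to the other, integrate and subtract. The kernel cancels, leaving $\int(\rho_1U_2-\rho_2U_1)=2im\omega\Lambda$.

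To eliminate the phases, write $T_{n_0}\rho_j=\nabla p_j$. Equations (4) and (10) give

$$\int\rho_1\varphi_2=\int n_0\nabla p_1\cdot\nabla\varphi_2=-i\omega\int p_1\rho_2-\int\rho_2\,\mathbf v_0\cdot\nabla p_1 .$$

The integral $\int p_1\rho_2=\int n_0\nabla p_1\cdot\nabla p_2$ is symmetric in the two drives. Hence $\Lambda=\ell\kappa G(\rho_1,\rho_2)$, where

$$G(\rho_1,\rho_2)=\int\mathbf h\cdot(\rho_1T_{n_0}\rho_2-\rho_2T_{n_0}\rho_1).\tag{12}$$

We arrive at

$$\boxed{\int(\rho_1U_2-\rho_2U_1)=2i\hbar\omega\,\ell\;G(\rho_1,\rho_2).}\tag{13}$$

The drives must be calibrated here, but the trap, the interactions and the damping need not be known.

## 3. Measurement details

Equations (8) and (13) determine $\ell$ only if $B$ and $G$ are nonzero. To see that this can always be arranged, take the imprints $f_\alpha=f_1\cos\alpha+f_2\sin\alpha$ and set $\sigma_j=-\nabla\cdot(n_0\nabla f_j)$, so that $T_{n_0}\sigma_j=\nabla f_j$. Integrating Eq. (12) by parts and using $\nabla\times\mathbf h=0$ gives

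$$G(\sigma_1,\sigma_2)=\int n_0\,\mathbf h\cdot\mathbf Z,\qquad \mathbf Z=(\nabla f_1\cdot\nabla)\nabla f_2-(\nabla f_2\cdot\nabla)\nabla f_1.\tag{14}$$

Because $\mathbf a$ is a gradient, $\int n_0\mathbf a\cdot\mathbf h=0$, and so $B=\langle\int(n-n_0)\,\mathbf a\cdot\mathbf h\rangle$. After an imprint on a stationary state, $n-n_0=t\sigma_\alpha+O(t^2)$ and $\mathbf a=t\nabla\partial_\alpha f_\alpha+O(t^2)$, where $\sigma_\alpha=\sigma_1\cos\alpha+\sigma_2\sin\alpha$. At any amplitude, therefore,

$$B(t)=\tfrac12t^2\,G(\sigma_1,\sigma_2)+O(t^3).\tag{15}$$

For $f_1+if_2=F(r)e^{i\theta}$, direct differentiation gives $\mathbf Z=(F'-F/r)^2\nabla\theta$. The prefactor is constant for the probe

$$f_\alpha=f_0\,\frac rR\Big(1-\ln\frac rR\Big)\cos(\theta-\alpha),\tag{16}$$

where $R$ is a nominal radius. This pattern differs from the sinusoid of Ref. [1] only at second order in $r-R$. Since $\int n_0\mathbf h\cdot\nabla w=0$, it gives

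$$G(\sigma_1,\sigma_2)=\frac{f_0^2}{R^2}\int n_0\,\mathbf h\cdot\nabla\theta=\frac{f_0^2}{R^2}\int n_0|\mathbf h|^2>0 .$$

This one probe thus makes $B$ positive on an initial time interval for every density profile, on a circle or within soft walls of any shape.

With reflecting walls, the imprint must respect the boundary condition. In that case take $f_1+if_2=F(\mathbf r)e^{i\mathbf k\cdot\mathbf r}$, with $F$ real and supported near an interior point where $\mathbf h\ne0$, and with $\mathbf k$ along $\mathbf h$. Then $\mathbf Z=k^2F^2\mathbf k+O(k^2)$, so $G>0$ for large $k$.

It follows that the bilinear form $G$ is never identically zero, and a generic pair of imprints works. A generic pair of drives works in Eq. (13) too, because every response $\rho$ is produced by some drive: Eq. (10) gives $\varphi$, and Eq. (11) then gives $U$.

If $E$ and the initial state are axially symmetric, the family can be generated by rotating a single run. Then $\partial_\alpha n=-\partial_\theta n$, and one run suffices for any width and amplitude. Otherwise, one records an odd number $M\geq3$ of equally spaced values of $\alpha$ and takes $\partial_\alpha n$ from the trigonometric interpolant. Call the resulting averages $A_M$ and $B_M$.

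To bound their error, let $n^{(k)}$ and $\Phi^{(k)}$ be the Fourier coefficients in $\alpha$, and let $[k]$ be the residue of $k$ modulo $M$ with least modulus. Since Eq. (6) holds for any $\sigma$,

$$A_M-\ell\kappa B_M=\sum_{k+k'\equiv0\ ({\rm mod}\ M)}i[k]\int n^{(k)}\Phi^{(k')},\qquad P=\sum_k ik\int n^{(k)}\Phi^{(-k)}=0 .$$

The terms with $|k|+|k'|<M$ are identical in the two sums. Subtracting gives, in $L^2$ norms,

$$|A_M-\ell\kappa B_M|\le2\sum_{|k|+|k'|\ge M}|k|\,\|n^{(k)}\|\,\|\Phi^{(k')}\|.\tag{17}$$

For a smooth family, this falls faster than any power of $M$. Whenever $B\neq0$, a finite number of runs therefore gives the correct integer after rounding.

For weak imprints, the term of order $f_0^s$ in the solution contains only harmonics $|k|\le s$. The error is then $O(f_0^M)$, while $B$ is generically of order $f_0^2$. The bias in $\ell$ is $O(f_0^{M-2})$, so three runs suffice in the linear limit.

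Finite resolution can be treated similarly. Choose patterns $u_i$ that the camera resolves, with independent gradients, and measure

$$X_i=\int nu_i,\qquad W_{ik}=\int n\nabla u_i\cdot\nabla u_k,\qquad Y_i=\int n\nabla u_i\cdot\mathbf h .$$

Set $A_u=\langle\partial_\alpha X^TW^{-1}\partial_tX\rangle$ and $B_u=\langle\partial_\alpha X^TW^{-1}Y\rangle$. Let $\Pi$ be the orthogonal projection onto the span of the $\nabla u_i$ in the norm $\|\mathbf a\|_n^2=\int n|\mathbf a|^2$. By Eq. (4), $\Pi\mathbf a$ has coefficients $W^{-1}\partial_\alpha X$. Equation (2) then gives $A_u-\ell\kappa B_u=\langle\int n\,\Pi\mathbf a\cdot\nabla\Phi\rangle$. Subtracting $P=\langle\int n\,\mathbf a\cdot\nabla\Phi\rangle=0$, we obtain

$$|A_u-\ell\kappa B_u|\le\big\langle\,\|(1-\Pi)\mathbf a\|_n\;\|(1-\Pi)\nabla\Phi\|_n\big\rangle.\tag{18}$$

Unresolved motion thus enters only at second order. The argument holds for any fixed choice of $w$ in $\mathbf h$. If $w$ and the $u_i$ are independent of $z$, it needs only column densities. Time derivatives can be taken from pairs of frames, with the usual second-order error of a centered difference.

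Equation (13) needs no time derivative. One image gives $n_0$. For each drive, images at $\omega t=0$ and $\pi/2$ (modulo $2\pi$) give $n_0+{\rm Re}\,\rho_j$ and $n_0+{\rm Im}\,\rho_j$. The total of five is within the roughly ten minimally destructive measurements per condensate estimated in Ref. [1].

## 4. Results

We first recover the known Doppler laws. In a narrow, uniform ring, take a weak wave $\delta n=\delta n_0(t)\cos(\theta-\alpha-\phi_m)$. To leading order $n_0a=R\,\delta n$, so $B=\int\delta n^2/n_0$ and $A=R^2\dot\phi_mB$. Equation (8) becomes Eq. (1).

At arbitrary amplitude in the same ring, let $n_s$ be the harmonic mean of the instantaneous density, which is Leggett's expression for the superfluid density [14]. Then $a=R(1-n_s/n)$ and $B=N-2\pi Rn_s$. This is positive whenever the density is not uniform. Excitation that has moved into higher harmonics, as in Ref. [3], therefore still contributes to the signal. In this symmetric case, Eq. (8) expresses conservation of angular momentum. In an irregular ring, the Poincaré integral takes over that role.

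As a formal check on the irregular case, consider a long wave $\delta n$ in a short-period lattice with mean density $\bar n$. To leading order,

$$n-n_0=\frac{\partial n_0}{\partial\bar n}\,\delta n,\qquad n_0a=R\,\delta n,\qquad h=\frac{n_s}{Rn_0},$$

where $n_s$ is now the harmonic mean of $n_0$. Averaging over a lattice period gives $A=R^2\dot\phi_m\int\delta n^2/n_s$ and $B=(dn_s/d\bar n)\int\delta n^2/n_s$. Hence

$$\frac{d\phi_m}{dt}=\ell\,\Omega_0\,\frac{dn_s}{d\bar n},\tag{19}$$

which is the anomalous Doppler shift of Ref. [4]. Applied to this ring, Eq. (1) would misread $\ell$ by the factor $dn_s/d\bar n$. Equation (8) obtains that factor from the images.

Could some other model-independent analysis extract more? Suppose the densities are known on a compact time interval after the probe, in a bounded region where they stay positive. Suppose also that, at each time, the map $\alpha\mapsto n_\alpha$ is one-to-one and $\partial_\alpha n$ is never identically zero. *Then an integer $\ell'$ reproduces these densities, for some energy functional, if and only if $A-\ell'\kappa B$ is constant in time.*

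Necessity is Eq. (7). For sufficiency, solve Eq. (2) for $\Phi'$ using winding number $\ell'$, and define $\mu_\alpha=-m(\partial_t\Phi'+v'^2/2)$. These fields solve Eq. (3) with $E=0$ and $U=\mu_\alpha$. Equation (7) and the assumed constancy then give $\langle\int\mu_\alpha\partial_\alpha n\rangle=0$. At each time there is thus a periodic function $\mathcal E(\alpha)$ with $d\mathcal E/d\alpha=\int\mu_\alpha\partial_\alpha n$.

For a density $\nu$ near the observed loop, let $\hat\alpha(\nu)$ label the nearest point of the loop in $L^2$. This label is smooth in a tubular neighborhood of the loop. Define

$$E'[\nu]=\mathcal E(\hat\alpha)+\int\mu_{\hat\alpha}\,(\nu-n_{\hat\alpha}).$$

At $\nu=n_\alpha$, the terms from varying $\hat\alpha$ cancel, leaving $\delta E'/\delta\nu=\mu_\alpha$. The same densities therefore solve Eqs. (2) and (3) with winding number $\ell'$, the time-dependent energy $E'$, and $U=0$. This proves the claim. Equation (9) thus succeeds exactly when such data determine $\ell$ at all.

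The meaning of $A/B$ beyond mean-field theory can be found at short times, following the sum-rule approach of Zambelli and Stringari [15]. Take any stationary many-body state of bosons or fermions, at any temperature, with a smooth trap and smooth, velocity-independent interactions. Let $\mathbf j$ be its mean current density. We assume that the mean density after the imprint has a regular expansion $n=n_0+t\sigma_\alpha+t^2\eta_\alpha/2+o(t^2)$.

The second time derivative of the operator $\sum_iu(\mathbf r_i)$ is $\sum_i\hat{\mathbf v}_i\cdot(\nabla\nabla u)\cdot\hat{\mathbf v}_i$ plus a function of the positions. Its mean vanishes before the imprint, which only shifts $\hat{\mathbf v}_i$ by $\nabla f_\alpha$. Consequently,

$$\int u\,\eta_\alpha=\int(2\mathbf j+n_0\nabla f_\alpha)\cdot(\nabla f_\alpha\cdot\nabla)\nabla u .$$

Set $u=\partial_\alpha f_\alpha$ and average. Terms cubic in $\cos\alpha$ and $\sin\alpha$ vanish, leaving $\langle\int\eta_\alpha\partial_\alpha f_\alpha\rangle=\int\mathbf j\cdot\mathbf Z$.

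Now expand $A$, writing $(\sigma,\eta)=\int n_0\,T_{n_0}\sigma\cdot T_{n_0}\eta$. The term of order $t$ is a total derivative in $\alpha$. At order $t^2$, the contribution from replacing $n_0$ by $n$ in this product is cubic, and also averages to zero. What remains is

$$A=t^2\big\langle(\partial_\alpha\sigma,\eta)+\tfrac12(\partial_\alpha\eta,\sigma)\big\rangle+o(t^2)=\tfrac12t^2\int\mathbf j\cdot\mathbf Z+o(t^2).$$

Equation (15) still gives the leading term of $B$. For the probe (16), we use $\int\mathbf j\cdot\nabla\theta=2\pi I$, where $I$ is the atom current around the ring, to find

$$\lim_{t\to0}\frac{A}{\kappa B}=\frac I{I_1},\qquad I_1=\frac{\kappa}{2\pi}\int n_0|\mathbf h|^2.\tag{20}$$

Here $I_1$ is the current of a pure condensate with the same density and unit winding. Equation (20) holds for any ring shape and imprint strength. For $\mathbf j=\ell\kappa n_0\mathbf h$, it provides an independent check of Eq. (8). In a narrow, uniform ring it gives the angular momentum per atom in units of $\hbar$, the quantity studied in Ref. [6].

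Finally, we compare the shot noise with that of the precession method in a narrow, uniform ring, where both apply. Use the drives $U_0\cos\theta$ and $U_0\sin\theta$, and write $\rho_j=n_0(\chi_{1j}\cos\theta+\chi_{2j}\sin\theta)$. Then $G=N\det\chi$, and Eq. (13) reads

$$\ell=\frac{U_0}{4i\hbar\omega}\,\frac{\chi_{21}-\chi_{12}}{\det\chi}.\tag{21}$$

We use the real part as the estimator.

For a mode of frequency $\omega_0$ and decay time $\tau$, set $n_0K/R^2=\omega_0^2-2i\omega/\tau$. Equations (10) and (11) give the eigenvalues of $\chi$ as

$$\frac{U_0/mR^2}{(\omega\mp\ell\Omega_0)^2-\omega_0^2+2i\omega/\tau}.$$

At $\omega^2=\omega_0^2-\ell^2\Omega_0^2$, the matrix $\chi$ is $-i\epsilon$ times a rotation by $\beta=\arctan(\ell\Omega_0\tau)$. The fractional modulation $\epsilon$ satisfies $U_0/2\hbar\omega=\epsilon\sqrt{\ell^2+(\Omega_0\tau)^{-2}}$. Linearizing Eq. (21) gives

$$\delta\ell=\frac{U_0}{4\hbar\omega\epsilon^2}\,{\rm Im}\big[(\delta\chi_{11}+\delta\chi_{22})\sin2\beta-(\delta\chi_{21}-\delta\chi_{12})\cos2\beta\big].$$

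Let $N_d$ independently detected atoms be shared equally among the five images. Each sine or cosine amplitude in each image then has variance $10/N_d$. Including the common background image, the imaginary parts of the two combinations in parentheses are uncorrelated, each with variance $40/N_d$. To leading order, the standard deviation is

$$\Delta\ell=\frac{\sqrt{10\,[\ell^2+(\Omega_0\tau)^{-2}]}}{\epsilon\sqrt{N_d}}.\tag{22}$$

A single image of a freely decaying wave, with the same initial modulation and the same $N_d$, has $\Delta\ell\geq\sqrt{2/N_d}\;e^{t/\tau}/(\epsilon\Omega_0t)$. This bound is smallest at $t=\tau$. Reference [1] reports $\Omega_0=1.25^\circ$/ms and $\tau=25.6$ ms. For these values, the single image gives $\epsilon\sqrt{N_d}\,\Delta\ell\approx6.9$ at best, while Eq. (22) gives 5.7 for $\ell=0$ and 6.5 for $\ell=\pm1$. For these states, independence from a model carries no shot-noise penalty. The continuous drive does deposit more energy, and technical noise is not included in either estimate.

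## 5. Conclusion

We have extended the Doppler law of a narrow, uniform ring to an exact relation for rings of any shape, with unknown trap and interactions, at any vortex-free excitation amplitude. We have also shown that no other model-independent constraint on the winding number exists, and that five images suffice for weak drives with unknown reciprocal damping.

Three limitations remain. In an irregular ring, Eq. (8) needs repeated runs that differ only in the probe, and Eq. (13) assumes that imaging leaves the condensate unchanged. Arbitrary amplitude and arbitrary reciprocal damping are covered separately, but not together. A substantial normal component lies outside Eqs. (2) and (3), and for it only the short-time result (20) is established. Within these limits, the method uses only programmable light patterns and *in-situ* imaging, and it applies to rings containing weak links, disorder or supersolid order.
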